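# GREEK WEIGHTS AT THE PARAMETRIC RATE BY NOISE RANDOMIZATION

Claude

*Autonomous unpublished manuscript*

Let $Z(\lambda)\in\mathbb R^n$, $\lambda\in\mathbb R^d$, be the output of a simulator driven by Gaussian noise. The kernel estimators of Elie, Fermanian and Touzi compute $\nabla_\lambda\mathbb E[\phi(Z(\lambda))]$ from simulated values alone, but they are biased and converge more slowly than $N^{-1/2}$. We randomize the noise instead of the parameter. For a nondegenerate simulator with three Malliavin derivatives, we construct an exact Greek weight from at most $6(n+d+13)$ evaluations, however many Gaussian inputs there are. This gives an unbiased estimator with rate $N^{-1/2}$ for every bounded measurable payoff. Under more regularity, $O(M)$ evaluations give an exact weight whose mean square distance to the optimal weight, the score, is $O(M^{-1+\eta})$ for any prescribed $\eta>0$.

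Both rates are optimal, and $\eta$ cannot be removed. We also show that the parametric rate is impossible without access to the noise, and impossible if only the density is assumed smooth.

**1. Introduction.** Consider a random vector $Z(\lambda)$ of $\mathbb R^n$ indexed by $\lambda\in\mathbb R^d$, and a measurable function $\phi$. We study the Monte Carlo computation of
$$\beta:=\nabla_\lambda V^\phi(\lambda^0),\qquad\text{where } V^\phi(\lambda):=\mathbb E[\phi(Z(\lambda))].$$
In finance, $V^\phi$ is the price of a claim with payoff $\phi$, and the components of $\beta$ are its *Greeks*. The difficult case is that of a discontinuous payoff, which cannot be differentiated under the expectation.

The unbiased methods for this problem use the internal structure of the model. The likelihood ratio method of Broadie and Glasserman [4] needs a density. The Malliavin weights of Fournié et al. [8, 9] and the generalized likelihood ratios of Peng et al. [17] need derivatives of the model with respect to its random inputs. The recent method of Lakshtanov [11] uses algorithmic differentiation and the equations of the discontinuity surfaces.

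The methods which only use simulated values are biased. Centered finite differences converge at the rate $N^{-2/5}$ for digital payoffs [5]. We refer to Lam, Li and Zhang [12] and to Li, Lam and Peng [13] for minimax and oracle versions of finite differences, and to Liu and Hong [14] for a kernel version of the pathwise method.

Elie, Fermanian and Touzi [7] draw $\lambda$ at random near $\lambda^0$ and use kernel regression. If the density of $Z(\lambda)$ has $\nu\ge3$ derivatives in $\lambda$, their best estimator has mean square error of order $N^{-(\nu-1)/\nu}$ (Section 4.3 of [7]). Their declared aim was to reach the variance of the optimal Greek weight without knowing the density. Neither their estimators nor the double kernel estimator analyzed in [6] reach the corresponding rate $N^{-1/2}$.

The purpose of this paper is to attain that rate, and then that variance, using only evaluations of the simulator. We draw a few independent copies of the noise and rotate the original noise slightly toward each of them. A ridge regression expresses the effect of a change in $\lambda$ as a combination of these rotations. Since rotations preserve the Gaussian law, a summation by parts produces a weight. A random choice of the step then removes its bias (Theorem 4.1). To our knowledge, this is the first exact Greek weight obtained from a number of evaluations independent of the dimension of the noise.

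We next correct this weight with kernel estimators from which the bias has been removed. The corrected weight is still exact, and it converges to the score (Theorem 4.2). The resulting estimator is asymptotically Gaussian with the optimal variance.

Our setting differs from that of [7] in two ways: we choose the Gaussian inputs of the simulator, and we assume that the simulator itself is regular. Theorem 4.3 shows that neither requirement can be dropped. Theorem 4.4 shows that our two rates cannot be improved.

Several tools are borrowed. Rotating a Gaussian vector toward a copy is the device of Pisier [18], and its derivative is the sharp gradient of Bouleau [3]. The removal of bias by a random level is due to McLeish [15] and to Rhee and Glynn [19]. Localized integration by parts formulas for densities appear in [2, 9]. There, as in [10], conditional expectations are estimated by ratios, which are biased. Our lower bounds use the two-hypothesis method, as in Stone [20], and one of them is a version of the trace estimation bound of Wimmer, Wu and Zhang [21].

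Section 2 describes the model, and Section 3 defines the weights. Section 4 contains the results and their proofs. Section 5 treats an example.

**2. The Greek weights set.** Let $W=(\xi_1,\xi_2,\dots)$ be a sequence of independent standard Gaussian variables. It may represent a Brownian path, or the increments of a discretization scheme. We assume that
$$Z(\lambda)=F(\lambda,W),\qquad\lambda\in U,$$
for a measurable map $F$, the *simulator*. After a choice of units, $U$ is the open ball with center $\lambda^0$ and radius 2. A *call* is an evaluation of $F$ at a point $(\lambda,w)$ of our choice. We write $Z^0:=Z(\lambda^0)$, and a prime denotes transposition.

We use the Malliavin derivative $D$, its adjoint $\delta$, and the Sobolev spaces $\mathbb D^{m,p}$ with norms $\|\cdot\|_{m,p}$. By Meyer's inequalities, $D$ and $\delta$ map $\mathbb D^{m,p}$ continuously into $\mathbb D^{m-1,p}$ for $m\ge1$ and $1<p<\infty$, also for Hilbert-valued variables ([16], Section 1.5). Let $\gamma(\lambda):=(\langle DZ_i(\lambda),DZ_l(\lambda)\rangle)_{i,l\le n}$, and let $\nu\ge2$ be an integer.

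ASSUMPTION M($\nu$). *For all $p<\infty$ and $0\le j\le\nu$, the map $\lambda\mapsto Z(\lambda)$ is $C^j$ from $U$ into $\mathbb D^{\nu-j,p}$, and is bounded together with these derivatives. Moreover, $\sup_U\mathbb E[(\det\gamma(\lambda))^{-p}]<\infty$ for all $p<\infty$.*

This is the usual setting for Malliavin weights. A family of simulators, with $n$ and $d$ fixed, is *$\nu$-bounded* if these bounds are uniform over the family. All constants $C$ below are uniform over such families. In particular, they do not depend on how many of the $\xi_i$ are used. They may depend on the exponents and on the integer $k$ of Section 3.

We first record two standard facts; see [1] for results related to the second.

LEMMA 2.1. *Let Assumption* M(2) *hold.*

(i) *There is a variable $S^0=s(Z^0)$, with $\|S^0\|_p\le C$ for every $p<\infty$, such that $\beta=\mathbb E[\phi(Z^0)S^0]$ whenever $\sup_U\|\phi(Z(\lambda))\|_2<\infty$.*

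(ii) *$Z^0$ has a density $f\le C$. For $q\ge2n$, it satisfies $f(z+u)\le C(f(z)+|u|^{q/2})$.*

PROOF. For $\psi\in C_b^1$ and $G\in\bigcap_p\mathbb D^{1,p}$, the chain rule and duality give
$$\mathbb E[\partial_i\psi(Z(\lambda))G]=\mathbb E\Big[\psi(Z(\lambda))\,\delta\Big(G\sum_l(\gamma^{-1})_{il}DZ_l\Big)\Big].\tag{2.1}$$
Taking $G=\nabla_\lambda Z_i$ and summing over $i$, we get $\nabla V^\psi(\lambda)=\mathbb E[\psi(Z(\lambda))\varpi(\lambda)]$, where $\varpi$ is bounded and continuous in every $L^p$. The integral of this identity along a segment extends to bounded $\phi$ by a monotone class argument, and to the stated $\phi$ by truncation.

It follows that the law of $Z(\lambda)$ is continuous in total variation. By Lusin's theorem, $\phi(Z(\lambda))$ is then continuous in probability. The integrand $\mathbb E[\phi(Z(\lambda))\varpi(\lambda)]$ is therefore continuous, by uniform integrability. This proves (i) with $S^0:=\mathbb E[\varpi(\lambda^0)|Z^0]$.

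Taking $G=1$ in (2.1) shows that $Z^0$ has a density $f\in W^{1,1}$ with $\int|\nabla f/f|^qf\le C$. Hence $f^{1/q}$ is bounded in $W^{1,q}(\mathbb R^n)$. By Morrey's inequality, it is bounded and $1/2$-Hölder, which gives (ii). □

The variable $S^0$ is the score of $Z(\lambda)$ at $\lambda^0$. As in [7], the set of Greek weights is
$$\mathcal W:=\{\pi\in L^2:\ \mathbb E[\pi|Z^0]=S^0\}.$$
If $\pi\in\mathcal W$ and $\phi(Z^0)\pi\in L^2$, conditioning on $Z^0$ gives
$$\mathrm{Var}[\phi(Z^0)\pi]=\mathrm{Var}[\phi(Z^0)S^0]+\mathbb E[\phi(Z^0)^2(\pi-S^0)(\pi-S^0)'].\tag{2.2}$$
Thus $S^0$ is the optimal weight.

**3. Noise randomization and optimal Greek weight.**

3.1. *Randomization of the noise.* Fix an integer $k>n$. Let $\mathbf W=(W_0,\dots,W_k)$ consist of $W_0:=W$ and $k$ independent copies of it. A matrix $O\in SO(k+1)$ acts on $\mathbf W$ by linear combination and preserves its law. For $X=X(\mathbf W)$, we set $T_OX:=X(O\mathbf W)$. We write $T_j^t$ for the operator associated with the rotation
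$$(W_0,W_j)\mapsto(W_0\cos t+W_j\sin t,\ -W_0\sin t+W_j\cos t).$$
For a step $\epsilon\in\{1,\frac12,\frac14,\dots\}$, define
$$\Delta_j^\epsilon X:=\frac{T_j^\epsilon X-X}{\epsilon}.$$
To compute $\Delta^\epsilon_jX$, one computes $X$ twice, before and after the rotation.

Let $L$ be independent of $\mathbf W$, with $\mathbb P[L=l]=2^{-l}$ for $l\ge1$. With a family $X=(X^\epsilon)$ we associate the randomized value
$$[X]:=X^1+2^L\big(X^{2^{-L}}-X^{2^{1-L}}\big).\tag{3.1}$$

3.2. *A first Greek weight.* Let $A^\epsilon$ be the $n\times k$ matrix with columns $A^\epsilon_j:=\Delta_j^\epsilon Z^0$. Let $B^\epsilon$ be the $n\times d$ matrix with columns $(Z(\lambda^0+\epsilon e_l)-Z^0)/\epsilon$. Set
$$\Gamma^\epsilon:=\big(A^\epsilon(A^\epsilon)'+\epsilon^2\,\mathrm{Id}\big)^{-1},\qquad P^\epsilon:=(A^\epsilon)'\Gamma^\epsilon,\qquad Y^\epsilon:=P^\epsilon B^\epsilon .$$
Thus $Y^\epsilon$ is the ridge regression coefficient of $B^\epsilon$ on $A^\epsilon$. Denote its rows by $Y_j^\epsilon\in\mathbb R^d$. Our first weights are
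$$\pi^\epsilon:=-k\,\Delta_1^\epsilon Y_1^\epsilon\qquad\text{and}\qquad\hat\pi:=[\pi].\tag{3.2}$$
Computing $Y^\epsilon$ takes $k+d+1$ calls. Hence $\pi^\epsilon$ takes at most $2(k+d+1)$ calls, and $\hat\pi$ at most $6(k+d+1)$. From $N$ independent copies of $(Z^0,\hat\pi)$, we form
$$\hat\beta_N:=\frac1N\sum_{i=1}^N\phi(Z^0_i)\hat\pi_i.\tag{3.3}$$

3.3. *Approaching the score.* For a family $X$ and $i\le n$, define the family
$$(\mathcal H_iX)^\epsilon:=-\sum_{j=1}^k\Delta_j^\epsilon(X^\epsilon P_{ji}^\epsilon).$$
For $I\subset\{1,\dots,n\}$, let $\mathcal H_I$ be the composition of the $\mathcal H_i$, $i\in I$, in increasing order, and let $\partial_I:=\prod_{i\in I}\partial_i$. Given integers $M\ge1$ and $q>5n+6$, put
$$h:=M^{-2/q},\qquad\tau:=M^{-1+(4n+2)/q},\qquad\Psi_I(x):=h^{|I|-n}\mathbf 1_{[0,h]^n}(x)\prod_{i\in I}\Big(1-\frac{x_i}h\Big).$$
We introduce the random functions
$$\hat f(z):=\sum_I\Psi_I(Z^0-z)[\mathcal H_I1],\qquad\hat g(z):=\sum_I\Psi_I(Z^0-z)[\mathcal H_I\pi].\tag{3.4}$$
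The terms $I=\varnothing$ are ordinary kernel estimators of $f$ and $sf$. The other terms will cancel their bias.

Draw four batches of $M$ independent copies of $(\hat f,\hat g)$, independently of $(Z^0,\hat\pi)$. Let $\bar f_1,\bar f_2,\bar f_3$ be the averages of $\hat f$ over the first three batches. Let $\bar f,\bar g$ be the averages over the fourth. Our second weight is
$$\pi_M:=\hat\pi+a(Z^0)\big(\bar g(Z^0)-\hat\pi\bar f(Z^0)\big),\qquad a:=\frac1{\max(\tau,\bar f_1,\bar f_2,\bar f_3)}.\tag{3.5}$$
It takes at most $C(n,d,k)M$ calls. We denote by $\tilde\beta_{N,M}$ the estimator (3.3) built from $N$ independent copies of $(Z^0,\pi_M)$.

**4. Asymptotic results.**

4.1. *Estimates on the difference quotients.* Let $\mathcal S^m$ be the set of variables $X$ such that $O\mapsto T_OX$ is $C^m$ from $SO(k+1)$ into $L^p$ for every $p<\infty$. Let $R_{ab}$ be the generator of the rotations of $(W_a,W_b)$, and let $R_j:=R_{0j}$ be the derivative of $T_j^t$ at $t=0$. These operators satisfy the Leibniz and chain rules on $\mathcal S^1$.

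For $X\in\mathcal S^m$ and $i\le m$, let $\mathsf N_{i,p}(X)$ be the largest $L^p$ norm obtained by applying a product of $i$ generators to $X$. Each $T_O$ is an isometry of $L^p$, and it conjugates a generator into a bounded linear combination of generators. Therefore $\mathsf N_{i,p}(T_OX)\le C\mathsf N_{i,p}(X)$. Since $\Delta_j^\epsilon=\int_0^1T_j^{u\epsilon}R_j\,du$, we obtain
$$\mathsf N_{i,p}(\Delta_j^\epsilon X)\le C\,\mathsf N_{i+1,p}(X).\tag{4.1}$$
Also, $T_j^\epsilon=(T_j^{\epsilon/2})^2$ gives
$$\Delta_j^\epsilon-\Delta_j^{\epsilon/2}=\frac\epsilon4\big(\Delta_j^{\epsilon/2}\big)^2.\tag{4.2}$$

LEMMA 4.1. *Let $G=G(W_0)$ belong to $\mathbb D^{m,p}$ for all $p<\infty$. Then $G\in\mathcal S^m$, and $\mathsf N_{i,p}(G)\le C\|G\|_{i,p}$ for $i\le m$ and $1<p<\infty$. If $m\ge1$, then $R_jG=\sum_lD_lG\,\xi_{j,l}$, where $W_j=(\xi_{j,l})_l$.*

PROOF. Suppose first that $G$ is a polynomial. Let $D_{(a)}$ and $\delta_{(a)}$ be the operators acting on $W_a$. With $\partial_{a,l}:=\partial/\partial\xi_{a,l}$, we have
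$$R_j=\sum_l(\xi_{j,l}\partial_{0,l}-\xi_{0,l}\partial_{j,l})=\delta_{(j)}D_{(0)}-\delta_{(0)}D_{(j)}.$$
Let $\mathcal I_r(u)$ be a multiple Wiener integral of order $r$ in $(W_1,\dots,W_k)$, whose kernel $u$ is a polynomial in $W_0$. The operators $\delta_{(j)}D_{(0)}$, $\delta_{(0)}D_{(j)}$ and $R_{ab}$ with $a,b\ge1$ turn it into integrals of orders $r+1$, $r-1$ and $r$. Up to deterministic operators of norm at most $r+1$, they act on $u$ by $D$, by $\delta$ and by the identity, respectively.

A product of $i$ generators applied to $G$ is thus a sum of boundedly many terms $\mathcal I_r(u)$ with $r\le i$. Each kernel involves at most $i$ applications of $D$ or $\delta$ to $G$. Hypercontractivity, conditionally on $W_0$, gives $\|\mathcal I_r(u)\|_p\le C\|u\|_p$. Meyer's inequalities give $\|u\|_p\le C\|G\|_{i,p}$.

By isometry, these bounds control the $C^m$ norm of $O\mapsto T_OG$. The general case follows from the density of polynomials in $\mathbb D^{m,p}$. □

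Set $\kappa:=(k-n+1)/2$. We say that a family $X=(X^\epsilon)$ in $\mathcal S^{m+1}$ is *of type $(r,m)$* if, for $1\le p<\infty$,
$$\mathsf N_{i,p}(X^\epsilon)\le C\qquad\text{whenever } i\le m+1\text{ and }(r+i)p<\kappa,\tag{4.3}$$
$$\mathsf N_{i,p}(X^\epsilon-X^{\epsilon/2})\le C\epsilon\qquad\text{whenever } i\le m\text{ and }(r+i+1)p<\kappa.\tag{4.4}$$
Matrices are treated entrywise. The property is preserved when $r$ increases or $m$ decreases.

LEMMA 4.2. *Let Assumption* M($\nu$) *hold, and let $X$ be of type $(r,m)$.*

(i) *The product of $X$ with a family of type $(r',m)$ is of type $(r+r',m)$. If $m\ge1$, then $(\Delta_j^\epsilon X^\epsilon)$ is of type $(r+1,m-1)$.*

(ii) *The families $\Gamma$, $P$ and $Y$ are of type $(1,\nu-2)$. Set $A^0:=(R_1Z^0,\dots,R_kZ^0)$ and $B^0:=\nabla_\lambda Z(\lambda^0)$. Then, in probability,*
$$P^\epsilon\to P^0:=(A^0)'\big(A^0(A^0)'\big)^{-1},\qquad Y^\epsilon\to Y^0:=P^0B^0.$$

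(iii) *If $q\ge1$ and $(r+1)q<\kappa$, then $X^\epsilon$ has a limit $X^0$, and*
$$\|X^\epsilon-X^0\|_q\le C\epsilon,\qquad\|[X]\|_q\le C,\qquad\mathbb E\big[[X]\,\big|\,\mathbf W\big]=X^0.$$

(iv) *If $2(r+1)<\kappa$ and $\psi\in C_b^\infty$, then*
$$\big|\mathbb E[\psi(Z^0)\Delta_j^\epsilon X^\epsilon]+\mathbb E[(\nabla\psi(Z^0)\cdot A_j^0)X^0]\big|\le C\epsilon\|\psi\|_{C^2}.$$

PROOF. (i) The first claim follows from the Leibniz rule and Hölder's inequality. For the second, (4.1) gives (4.3). By (4.2),
$$\Delta_j^\epsilon X^\epsilon-\Delta_j^{\epsilon/2}X^{\epsilon/2}=\Delta_j^\epsilon(X^\epsilon-X^{\epsilon/2})+\frac\epsilon4\big(\Delta_j^{\epsilon/2}\big)^2X^{\epsilon/2}.$$
By (4.1), both terms have $\mathsf N_{i,p}\le C\epsilon$ when $i\le m-1$ and $(r+i+2)p<\kappa$. This is (4.4).

(ii) The family $A$ satisfies (4.3) and (4.4) with $m=\nu-2$ and *every* $p<\infty$, by Lemma 4.1, (4.1) and (4.2). So does $B$, by Lemma 4.1 and Taylor's formula in $\lambda$. Their limits are $A^0$ and $B^0$, and $K_\epsilon:=|A^\epsilon-A^0|/\epsilon$ is bounded in every $L^p$. For $x\in\mathbb R^n$,
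$$|(A^0)'x|^2\le2|(A^\epsilon)'x|^2+2K_\epsilon^2\epsilon^2|x|^2\le2(1+K_\epsilon^2)\,x'(\Gamma^\epsilon)^{-1}x .$$
In operator norm, this gives $|\Gamma^\epsilon|\le2(1+K_\epsilon^2)\,|(A^0(A^0)')^{-1}|$.

By Lemma 4.1, given $W_0$, the columns of $A^0$ are independent with law $\mathcal N(0,\gamma)$, where $\gamma=\gamma(\lambda^0)$. Hence $A^0=\gamma^{1/2}\mathcal G$ for a standard Gaussian $n\times k$ matrix $\mathcal G$, and
$$|(A^0(A^0)')^{-1}|\le|\gamma^{-1}|\,\mathrm{Tr}\big[(\mathcal G\mathcal G')^{-1}\big].$$
Each diagonal entry of $(\mathcal G\mathcal G')^{-1}$ is the inverse squared distance from one row of $\mathcal G$ to the span of the others. It is therefore an inverse $\chi^2_{k-n+1}$ variable, with finite moments of all orders $p<\kappa$. Since $|\gamma^{-1}|$ has all moments, $\|\Gamma^\epsilon\|_p\le C$ for $p<\kappa$.

Applying $i\le\nu-1$ generators to $\Gamma^\epsilon$ gives a sum of products with at most $i+1$ factors $\Gamma^\epsilon$. The other factors are bounded in every $L^p$. This proves (4.3) with $r=1$. For (4.4), write
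$$\Gamma^\epsilon-\Gamma^{\epsilon/2}=\Gamma^\epsilon\big((\Gamma^{\epsilon/2})^{-1}-(\Gamma^\epsilon)^{-1}\big)\Gamma^{\epsilon/2}.$$
The middle factor has $\mathsf N_{i,p}\le C\epsilon$ for $i\le\nu-2$ and all $p$. After $i$ differentiations, at most $i+2$ factors $\Gamma^\epsilon$ or $\Gamma^{\epsilon/2}$ appear, which gives (4.4). The claims on $P$ and $Y$ follow from (i) and the invertibility of $A^0(A^0)'$.

(iii) By (4.4), the series $\sum_l(X^{2^{-l}}-X^{2^{1-l}})$ converges absolutely in $L^q$, at a geometric rate. Averaging (3.1) over $L$ gives $X^1$ plus this series, which is $X^0$. Moreover,
$$\mathbb E\big|[X]-X^1\big|^q\le\sum_{l\ge1}2^{-l}2^{lq}(C2^{1-l})^q=(2C)^q.$$

(iv) Invariance of the law of $\mathbf W$ gives
$$\mathbb E[\psi(Z^0)\Delta_j^\epsilon X^\epsilon]=\mathbb E\Big[X^\epsilon\,\frac{T_j^{-\epsilon}\psi(Z^0)-\psi(Z^0)}\epsilon\Big].$$
The quotient differs from $-R_j\psi(Z^0)=-\nabla\psi(Z^0)\cdot A_j^0$ by at most $\epsilon\|R_j^2\psi(Z^0)\|_2\le C\epsilon\|\psi\|_{C^2}$ in $L^2$. We conclude by (iii) with $q=2$. □

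4.2. *Asymptotic results for the first weight.* We begin with a fixed step. Here the rate $N^{-1/2}$ needs no more derivatives than the classical formula (2.1).

PROPOSITION 4.1. *Let Assumption* M(2) *hold and $k\ge n+12$. Then $\|\pi^\epsilon\|_2\le C$, and for $\psi\in C_b^\infty$,*
$$\big|\mathbb E[\psi(Z^0)\pi^\epsilon]-\nabla V^\psi(\lambda^0)\big|\le C\epsilon\|\psi\|_{C^2}.\tag{4.5}$$
*For every measurable $\phi$ with $|\phi|\le1$, there are steps $\epsilon_N$, depending only on $\phi$, such that the average of $N$ independent copies of $\phi(Z^0)\pi^{\epsilon_N}$ has mean square error at most $C/N$.*

PROOF. The family $Y$ is of type $(1,0)$, and $\kappa>4$. So (4.1) and (4.3) bound $\|\pi^\epsilon\|_2$.

Permuting $W_1,\dots,W_k$ fixes $Z^0$ and $B^0$, and permutes the pairs $(A_j^0,Y_j^0)$. Since $A^0Y^0=B^0$,
$$k\,\mathbb E[(\nabla\psi(Z^0)\cdot A_1^0)Y_1^0]=\mathbb E[\nabla\psi(Z^0)'A^0Y^0]=\mathbb E[\nabla\psi(Z^0)'B^0]=\nabla V^\psi(\lambda^0).$$
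Then (4.5) follows from Lemma 4.2(iv).

For the payoff $\phi$, the bias is therefore at most $C(\|(\phi-\psi)(Z^0)\|_2+\epsilon\|\psi\|_{C^2})$ for any $\psi\in C_b^\infty$. Since $f\le C$ and $Z^0$ has bounded moments, the Cauchy–Schwarz inequality gives
$$\|(\phi-\psi)(Z^0)\|_2^4\le C\int|\phi-\psi|^4(1+|z|)^{-n-1}dz.$$
Choose a mollification $\psi$ of $\phi$ for which the integral is at most $N^{-2}$. Then choose $\epsilon_N$ with $\epsilon_N\|\psi\|_{C^2}\le N^{-1/2}$. □

With one more derivative, both the bias and the choice of the step disappear. This is our first main result.

THEOREM 4.1. *Let Assumption* M(3) *hold, let $q\ge2$ be an integer, and let $k\ge n+6q$.*

(i) *$\hat\pi\in\mathcal W$ and $\|\hat\pi\|_q\le C$.*

(ii) *Let $1/r+1/q=1/2$, and let $\phi$ be measurable with $\sup_U\|\phi(Z(\lambda))\|_r<\infty$. Then*
$$\mathbb E[\hat\beta_N]=\beta,\qquad\mathbb E|\hat\beta_N-\beta|^2\le\frac{C\|\phi(Z^0)\|_r^2}N,$$
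*and $\sqrt N(\hat\beta_N-\beta)\to\mathcal N(0,\mathrm{Var}[\phi(Z^0)\hat\pi])$ in distribution.*

*For bounded payoffs, one may take $q=2$ and $k=n+12$, so that each sample costs at most $6(n+d+13)$ calls.*

PROOF. By Lemma 4.2(i) and (ii), the family $\pi$ is of type $(2,0)$. Since $3q<\kappa$, Lemma 4.2(iii) gives $\|\hat\pi\|_q\le C$ and $\mathbb E[\hat\pi|\mathbf W]=\pi^0$. Letting $\epsilon\to0$ in (4.5), we find
$$\mathbb E[\psi(Z^0)\hat\pi]=\mathbb E[\psi(Z^0)S^0]\qquad\text{for all }\psi\in C_b^\infty.$$
Hence $\mathbb E[\hat\pi|Z^0]=S^0$, which proves (i). Part (ii) follows from Lemma 2.1, Hölder's inequality and the central limit theorem. □

4.3. *Convergence to the optimal weight.* In this subsection, Assumption M($n+3$) holds, $q>5n+6$, and $k\ge n+2(2n+3)q$.

PROPOSITION 4.2. *For almost every $z$,*
$$\mathbb E[\hat f(z)]=f(z),\qquad\mathbb E[\hat g(z)]=s(z)f(z),$$
$$\mathbb E\big[\hat f(z)^2+|\hat g(z)|^2\big]\le CM\tau(f(z)+\tau).$$

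PROOF. Let $X$ be the family $1$ or the family $\pi$. Both are of type $(2,n)$. By Lemma 4.2(i) and (ii), each $\mathcal H_i$ changes type $(r,m)$ into type $(r+2,m-1)$. Thus every $\mathcal H_IX$ is of type $(2n+2,0)$. As $(2n+3)q<\kappa$, we have $\|[\mathcal H_IX]\|_q\le C$.

We apply Lemma 4.2(iv) once for each $i\in I$, and use $A^0P^0=\mathrm{Id}$. This gives
$$\mathbb E\big[\psi(Z^0)[\mathcal H_IX]\big]=\mathbb E[\partial_I\psi(Z^0)X^0],\qquad\psi\in C_c^\infty.$$
On the real line, the distributional derivative of $(1-x/h)\mathbf 1_{[0,h]}$ is the Dirac mass at 0 minus $h^{-1}\mathbf 1_{[0,h]}$. Taking tensor products, $\sum_I\partial_I\Psi_I$ is the Dirac mass at $0\in\mathbb R^n$. Therefore
$$\int\psi(z)\sum_I\mathbb E\big[\Psi_I(Z^0-z)[\mathcal H_IX]\big]dz=\sum_I\mathbb E[\partial_I(\Psi_I*\psi)(Z^0)X^0]=\mathbb E[\psi(Z^0)X^0].$$
Since $\mathbb E[\pi^0|Z^0]=s(Z^0)$, this identifies the two means.

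Next, $|\Psi_I|\le h^{-n}\mathbf 1_{[0,h]^n}$. Lemma 2.1(ii) and $h^{q/2}=1/M$ give
$$\mathbb P\big[Z^0-z\in[0,h]^n\big]\le C(f(z)+1/M).$$
By Hölder's inequality, the second moments are at most
$$Ch^{-2n}(f(z)+1/M)^{1-2/q}\le CM^{(4n+2)/q}(f(z)+1/M)\le CM\tau(f(z)+\tau).\qquad\square$$

THEOREM 4.2. (i) *For every $M$, we have $\pi_M\in\mathcal W$. For every measurable $\phi$,*
$$\mathbb E\big[\phi(Z^0)^2|\pi_M-S^0|^2\big]\le C\|\phi(Z^0)\|_q^2\,M^{-1+(5n+6)/q}.\tag{4.6}$$

(ii) *If $\sup_U\|\phi(Z(\lambda))\|_q<\infty$, then $\tilde\beta_{N,M}$ is unbiased. For any sequence $M_N\to\infty$, however slow,*
$$\sqrt N(\tilde\beta_{N,M_N}-\beta)\longrightarrow\mathcal N\big(0,\mathrm{Var}[\phi(Z^0)S^0]\big)\qquad\text{in distribution.}$$

PROOF. We fix $z$ as in Proposition 4.2 and omit it from the notation. The averages $\bar f_i$, $\bar f$ and $\bar g$ have variances at most $C\tau(f+\tau)$. We claim that
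$$\mathbb E[a^2]\le\frac C{(f+\tau)^2},\qquad\mathbb E[(1-af)^2]\le\frac{C\tau}{f+\tau}.\tag{4.7}$$
If $f\le2\tau$, this follows from $0<a\le1/\tau$. If $f>2\tau$, let $\mathcal E:=\{\max_i\bar f_i<f/2\}$. By Chebyshev's inequality and independence, $\mathbb P[\mathcal E]\le C(\tau/f)^3$. On $\mathcal E$, we have $a\le1/\tau$ and $|1-af|\le f/\tau$. Off $\mathcal E$, we have $a\le2/f$ and $|1-af|\le2\max_i|\bar f_i-f|/f$. These bounds give (4.7).

At $z=Z^0$, definition (3.5) can be rewritten as
$$\pi_M-s=(\hat\pi-s)(1-af)+a(\bar g-sf)-a\hat\pi(\bar f-f).$$
Given $Z^0$, the three objects $\hat\pi$, $a$ and $(\bar f,\bar g)$ are independent. Each term on the right therefore has conditional mean zero. By (4.7),
$$\mathbb E\big[|\pi_M-S^0|^2\,\big|\,Z^0,\hat\pi\big]\le C(1+|\hat\pi|^2+|S^0|^2)\,\vartheta,\qquad\vartheta:=\frac\tau{f(Z^0)+\tau}.$$
In particular, $\pi_M\in\mathcal W$. Splitting the integral at $|z|=\tau^{-1/q}$, we get
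$$\mathbb E[\vartheta]\le\int\min(\tau,f)\le C\tau^{1-n/q}+\tau\,\mathbb E|Z^0|^q\le C\tau^{1-n/q}.$$
Since $0\le\vartheta\le1$, Hölder's inequality bounds the left side of (4.6) by $C\|\phi(Z^0)\|_q^2(\mathbb E[\vartheta])^{1-4/q}$. This proves (4.6), because
$$\Big(1-\frac{4n+2}q\Big)\Big(1-\frac nq\Big)\Big(1-\frac4q\Big)\ge1-\frac{5n+6}q.$$

For (ii), write $\sqrt N(\tilde\beta_{N,M}-\beta)$ as the normalized sum of the variables $\phi(Z_i^0)S_i^0-\beta$, plus a remainder. The remainder is centered, and its second moment is the left side of (4.6). It tends to zero as $M\to\infty$. □

4.4. *Comparison with the kernel and finite differences estimators.* We now show that both ingredients of Theorem 4.1 are needed. In this subsection and the next, $n=d=1$, $\lambda^0=0$ and $\phi=\mathbf 1_{(0,\infty)}$. Procedures may be adaptive and randomized, and may know the family of simulators. We write $\mathfrak n$ for the standard Gaussian density, and $c$ for positive constants.

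We shall use the following testing bound. Suppose that two prior distributions on simulators satisfy these conditions:

- the corresponding laws of the observations have Kullback divergence at most $1/8$;
- under each prior, with probability at least $7/8$, the simulator is in the family and $\beta$ is at distance at least $b$ from a fixed number $\beta_*$, on opposite sides for the two priors.

Then every estimator satisfies
$$\sup\mathbb E|\hat\beta-\beta|^2\ge b^2/4\tag{4.8}$$
over the family. Indeed, Pinsker's inequality bounds the total variation distance by $1/4$. Under one of the priors, $\hat\beta$ thus fails to be on the correct side of $\beta_*$ with probability at least $3/8$.

Let $\mathcal D_\nu$ be the family of simulators whose output density, as a function of $\lambda$, has norm at most a large constant $C_\nu$ in $C^\nu(\overline U;C_0\cap L^1)$. For $\nu\ge3$, these simulators satisfy Assumption R3 of [7] with kernel order $\nu-1$.

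THEOREM 4.3. *Let $\nu\ge2$, and let $N$ be large.*

(i) *Every estimator making at most $N$ calls has mean square error at least $cN^{-(\nu-1)/\nu}$ in the worst case over $\mathcal D_\nu$.*

(ii) *Consider estimators which observe $N$ independent curves $\lambda\mapsto Z_i(\lambda)$, but not the noise. On some $\nu$-bounded family, their worst-case mean square error is at least $cN^{-(2\nu-2)/(2\nu-1)}$. On some family which is $\nu$-bounded for all $\nu$, it is at least $c(\log N)/N$.*

PROOF. Fix $\zeta\in C_c^\infty(-1,1)$ with $|\zeta|\le1/2$, $\zeta(0)=0$ and $\zeta'(0)=1$.

(i) Let $h^\nu=1/(4\sqrt N)$ and $t=\pm h^\nu$. Let $J=J(\xi_2)$ be uniform on $\{1,\dots,K\}$. The two priors are obtained by drawing independent standard Gaussian numbers $y_1,\dots,y_K$ and setting
$$F(\lambda,W):=\zeta(\lambda/h)(t+y_J)+\sqrt{1-\zeta(\lambda/h)^2}\ \xi_1 .$$
A call reveals at most one of the numbers $t+y_j$. The divergence is therefore at most $2Nt^2=1/8$.

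The output density is an average of $K$ independent random elements of the separable space $C^\nu(\overline U;C_0\cap L^1)$. For fixed $h$, their norms grow at most polynomially in $y_j$. By the strong law of large numbers, the average converges in this space, as $K\to\infty$, to $\mathfrak n(z-t\zeta(\lambda/h))$. The norm of this limit is bounded uniformly in $h$. Furthermore,
$$\beta=\frac{\mathfrak n(0)}h\Big(t+\frac1K\sum_jy_j\Big)\longrightarrow\pm\mathfrak n(0)h^{\nu-1}.$$
For large $K$, (4.8) applies with $b=ch^{\nu-1}$.

(ii) For small $h$ and $\alpha$, take
$$F_\pm(\lambda,W):=\lambda+\xi_1\pm h\alpha\,\zeta(\xi_1/h).$$
Observing a curve is equivalent to observing $Z(0)$. The two densities of $Z(0)$ equal $\mathfrak n$ outside $[-h,h]$, and differ from it by $O(\alpha)$ inside. So the divergence for $N$ curves is at most $CNh\alpha^2$, while $\beta=\mathfrak n(0)/(1\pm\alpha)$. If $Nh\alpha^2$ is a small constant, (4.8) gives the lower bound $c\alpha^2$.

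The choice $\alpha=h^{\nu-1}$ yields a $\nu$-bounded family and the first bound. The choice $\alpha=e^{-1/h}$ yields a family which is $\nu$-bounded for every $\nu$, and the second bound. □

Part (i) says that the rate of [7] is optimal under the hypotheses of [7], even with access to the noise. Part (ii) applies to parameter randomization, to finite differences of any order with common random numbers, and to pathwise kernel estimators. Under Assumption M(3), none of them has a uniform rate better than $N^{-2/5}$, whereas $\hat\beta_N$ has the rate $N^{-1/2}$.

REMARK 4.1. The two approaches can be combined. Suppose that the kernel estimator of [7] has error $O_{\mathbb P}(r_N)$, with $r_N\ge N^{-1/2}$, and choose $t_N$ with $t_N/r_N\to\infty$. Project $\hat\beta_N$, which is defined for any simulator, onto the ball of radius $t_N$ centered at the kernel estimator. The error is then always $O_{\mathbb P}(t_N)$. If the hypotheses of Theorem 4.1 also hold, the projection is inactive with probability tending to one, so the central limit theorem of Theorem 4.1 is preserved.

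4.5. *Optimality of the rates.* Our last result applies to all procedures with access to the noise.

THEOREM 4.4. (i) *There is a family, $\nu$-bounded for all $\nu$, with the following property. For every estimator making at most $N$ calls, some member of the family satisfies*
$$\mathbb E|\hat\beta-\beta|^2\ge c/N\qquad\text{and}\qquad\mathbb E|S^0|^2\le1/N.$$

(ii) *Let $\omega(M)\ge1$ satisfy $\log\omega(M)=o(\log M)$. There is a family, $\nu$-bounded for all $\nu$, with the following property. For large $M$, the output $\pi$ of any procedure which is given $W$ and makes at most $M$ calls satisfies*
$$\sup\mathbb E|\pi-S^0|^2\ge\omega(M)/M$$
*over the family.*

PROOF. Write $\xi:=\xi_1$ and $x:=(\xi_2,\dots,\xi_{m+1})$.

(i) Consider the simulators $F=\xi+\lambda\,x'Qx$, where $m$ is arbitrary and $Q$ is symmetric, with $|Q|_{\mathrm{HS}}\le1$ and $|\mathrm{Tr}\,Q|\le1$. They are polynomials of degree two in the noise, bounded in $L^2$, and $\gamma\ge1$. So the family is $\nu$-bounded for all $\nu$. Here
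$$S^0=\xi\,\mathrm{Tr}\,Q,\qquad\beta=\mathfrak n(0)\,\mathrm{Tr}\,Q.$$

Take the priors $Q=(t\,\mathrm{Id}+G)/m$, where $t=\pm1/(4\sqrt N)$ and $G$ is standard Gaussian in the space of symmetric matrices with the Hilbert–Schmidt product. As $m\to\infty$, we have $|Q|_{\mathrm{HS}}\to2^{-1/2}$ and $\mathrm{Tr}\,Q\to t$ in probability.

The $i$th call, made at a point $x_i$, reveals at most $\langle t\,\mathrm{Id}+G,x_ix_i'\rangle$. Orthonormalize the matrices $x_ix_i'$ successively into $E_1,E_2,\dots$, discarding dependent ones. Given the past, the new observation is equivalent to a variable with law $\mathcal N(t\,\mathrm{Tr}\,E_i,1)$. The divergence is thus at most $2t^2\,\mathbb E\sum_i(\mathrm{Tr}\,E_i)^2$.

Let $\Pi$ be the orthogonal projection onto the span of all the $x_i$. Then $\mathrm{Tr}\,E_i=\langle\Pi,E_i\rangle$, and Bessel's inequality gives $\sum_i(\mathrm{Tr}\,E_i)^2\le\mathrm{rank}\,\Pi\le N$. The divergence is therefore at most $1/8$. For large $m$, we apply (4.8) to the subfamily $|\mathrm{Tr}\,Q|\le N^{-1/2}$.

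(ii) Choose $m$ with $4M\le2^m<8M$, and set $\theta:=m\sqrt{\omega(M)}$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. For $\sigma\in\{\pm1\}^m$, define
$$b_\sigma(x):=\prod_{i=1}^m\chi(m\sigma_ix_i).$$
The sets $\{b_\sigma>0\}$ are disjoint and have probability at most $2^{-m}$. Also, $\mathbb P[b_\sigma=1]\ge2^{-m}(1-0.8/m)^m\ge2^{-m}/5$.

For large $M$, choose $z_0>0$ so that $\mathcal J:=[z_0+1,z_0+2]$ satisfies $\mathbb P[\xi\in\mathcal J]=2^{-m}$. Then $z_0+1\le\sqrt{2m}$. Integrating $\mathfrak n$ over the initial part of $\mathcal J$ of length $1/(z_0+1)$ gives $\mathfrak n(z_0+1)\le C\sqrt m\,2^{-m}$.

Consider the simulators
$$F_{\sigma,\pm}:=\xi+(z_0\pm\theta\lambda)\,b_\sigma(x).$$
They satisfy $\gamma\ge1$. The second term and its derivative in $\lambda$ have $\mathbb D^{\nu,p}$ norms at most $C\theta m^{2\nu}2^{-m/p}$, which tends to zero. The union of these families over all large $M$ is thus $\nu$-bounded for all $\nu$.

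At $\lambda=0$ and for $z\in\mathcal J$, we have $z-z_0b_\sigma\ge1$. Hence the output density satisfies
$$f(z)=\mathbb E[\mathfrak n(z-z_0b_\sigma)]\le C\sqrt m\,2^{-m},$$
$$\pm\partial_\lambda f(z)=\theta\,\mathbb E[b_\sigma(z-z_0b_\sigma)\,\mathfrak n(z-z_0b_\sigma)]\ge c\theta2^{-m}.$$
The scores of $F_{\sigma,+}$ and $F_{\sigma,-}$ are therefore opposite, with modulus at least $c\theta/\sqrt m$ on $\mathcal J$.

Draw $\sigma$ and the sign uniformly. Run the procedure against the simulator $F_*:=\xi$. This run involves at most $M+1$ values of the noise, counting $W$. Given the run, with probability at least $1-(M+1)2^{-m}\ge1/2$, none of these values lies in $\{b_\sigma>0\}$. On that event, the runs against $F_{\sigma,+}$ and $F_{\sigma,-}$ coincide with it, and $Z^0=\xi$. Restricting to $\{\xi\in\mathcal J\}$ and averaging over the sign, we see that the average of $\mathbb E|\pi-S^0|^2$ is at least
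$$\frac{c\,2^{-m}\theta^2}m\ge\frac{c\,m\,\omega(M)}{8M}.$$
This exceeds $\omega(M)/M$ for large $M$. □

REMARK 4.2. Since $q$ is arbitrary in (4.6), Theorem 4.2 gives the error $O(M^{-1+\eta})$ for any $\eta>0$. By Theorem 4.4(ii), no fixed bound of the form $M^{-1+o(1)}$ holds on all bounded families. In particular, $\eta$ cannot be replaced by a power of $\log M$.

Now suppose that an estimator uses $N$ samples with $M$ calls each. By Theorem 4.4(i), some simulator satisfies
$$N\,\mathbb E|\hat\beta-\beta|^2-\mathrm{Var}[\phi(Z^0)S^0]\ge\frac cM-\frac1{NM}.$$
Thus the optimal variance can be reached uniformly only if $M_N\to\infty$. By (2.2) and (4.6), this condition is also sufficient.

**5. An example.** Consider the Black–Scholes model $S_t=x\exp((r-\sigma^2/2)t+\sigma\mathsf B_t)$, where $\mathsf B$ is a Brownian motion and the parameter $x$ stays away from 0. The variables $S_T$ and $\int_0^TS_t\,dt$ underlie the European and Asian options tested in [7]. Their Malliavin variances are $\sigma^2TS_T^2$ and at least $\sigma^2T^3(\min_tS_t)^2/3$, respectively. Both satisfy Assumption M($\nu$) for all $\nu$.

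In the European case, write $\mathsf B_T=\sqrt T\xi$, and let $v\in\mathbb R^k$ collect the $k$ copies of $\xi$. The score for the Delta is $S^0=\xi/(x\sigma\sqrt T)$. A direct computation gives $Y_j^0=v_j/(x\sigma\sqrt T|v|^2)$ and
$$\pi^0=S^0\cdot\frac{k(|v|^2-2v_1^2)}{|v|^4}.$$
The last factor is independent of $\xi$. It has mean 1 and second moment
$$\frac{k^2}{(k-2)(k-4)}\Big(1-\frac4k+\frac{12}{k(k+2)}\Big),$$
which equals $637/495\approx1.29$ for $k=13$. For every payoff, the limiting weight $\pi^0$ thus increases the second moment by about 29% over the optimal weight. The random level in (3.1) adds a further finite variance, which we have not optimized.

Our results assume exact arithmetic, and the steps would have to be bounded below in floating-point computations. The constant in the cost of $\pi_M$, unlike that of $\hat\pi$, grows at least exponentially with $n$. We have not carried out numerical experiments.
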